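\documentclass[onefignum,onetabnum]{siamart220329}

\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\newcommand{\Li}{\mathbf{L}^\infty}
\newcommand{\Lo}{\mathbf{L}^1}
\newcommand{\Wi}[1]{\mathbf{W}^{#1,\infty}}
\newsiamremark{remark}{Remark}
\newsiamthm{assumption}{Assumption}
\headers{Inflow Recovery in the Generalized Bathtub Model}{}

\title{A Short Proof of Well-posedness for an Inverse Source Problem of the Generalized Bathtub Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work, we revisit the recovery of the inflow rates in the generalized bathtub model, a nonlocal transport equation for trips in a road network, from the density of exiting trips. Huang, Jin and Zhou showed that this problem is uniquely solvable and Lipschitz stable. First, we give a short proof of their theorem. It writes the boundary trace as an integral against the cumulative inflow, and obtains all the assertions from one three-term splitting of this integral. Then we examine the stability constant for the inflow rates. It has the originally stated form whenever the exact rates are nonnegative. For rates that change sign one further factor is needed, and we show by an example that this factor is of optimal order.
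\end{abstract}

\section{Introduction}

Urban congestion is produced by a large number of trips, each with its own origin, destination and route, and models that track all this information are expensive to calibrate. Bathtub models, which go back to Vickrey \cite{Vickrey}, keep only aggregate information. The network is viewed as one reservoir, in which all vehicles move at a common speed determined by their total number. By allowing arbitrary distributions of trip distances, W.-L. Jin \cite{Jin} arrived at the \emph{generalized bathtub model}
\begin{equation}\label{eq:model}
\partial_t k(t,x)-V\Big(\int_0^\infty k(t,y)w(y)\,\d y\Big)\partial_x k(t,x)=f(t)\phi(t,x),\qquad k(0,x)=\bar k(x).
\end{equation}
Here $k(t,\cdot)$ is the density of trips with respect to the distance $x\ge0$ still to be traveled, $V$ is the speed-density relation, and $w$ is an averaging kernel. New trips enter at the rate $f(t)$, with distances distributed according to $\phi(t,\cdot)$.

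Huang, Jin and Zhou \cite{HJZ} studied the recovery of $f$ from the trace $k(\cdot,0)$. They reduced the problem to a nonlinear Volterra equation for the total number of trips $\delta$. Their main theorem \cite[section 3.2]{HJZ} asserts that this equation is uniquely solvable, and that $\delta$ and $f$ depend Lipschitz continuously on the data. The proof bounds the successive approximations, estimates their increments, differentiates the Volterra equation term by term, and then uses two Gronwall arguments, one for $\delta$ and one for its derivative.

We make two contributions. First, we give a shorter proof of this theorem under the same hypotheses (\cref{thm:main}). Both $k(t,0)$ and $\partial_xk(t,0)$ are integrals against the cumulative inflow, so one splitting compares either of them for two sets of data (\cref{lem:compare}). For $k(t,0)$ it yields a single inequality, which contains the a priori bound, the contraction property, uniqueness and the stability of $\delta$. For $\partial_xk(t,0)$ it yields the stability of $f$ directly, with no integral inequality left to solve. The only result we invoke beyond calculus is the contraction mapping theorem. Second, we settle a point about the constant in the estimate for $f$. We obtain exactly the dependence stated in \cite{HJZ} when the exact rates are nonnegative, as is assumed there, and the perturbed data are arbitrary. If the unperturbed data are also arbitrary, then $f$ may change sign, and our estimate carries the factor $1+\|f^-\|_{\Lo}$, where $f^-=\max(-f,0)$. In that generality the estimate is false without this factor (\cref{prop:sharp}).

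Several of our ingredients come from earlier work. The Volterra equation, the exponential a priori bound and, in expanded form, the identity \eqref{eq:boundary} are in \cite{HJZ}, and our existence proof is a fixed point argument for the same equation. The cumulative inflow and the integral form of the model appear in \cite{Jin}; see \cite{JinMartinez} for further formulations in cumulative variables. Fixed point arguments along characteristics are standard for nonlocal transport equations \cite{CKW,KP}. The exponentially weighted norm is due to Bielecki \cite{Bielecki}, and its use for integral equations is surveyed in \cite{Corduneanu}. Reading off a time-dependent source from the equation at the observation point is a classical device \cite{POV}. We are not aware of a proof of the theorem other than that in \cite{HJZ}.

We set up the problem and prove the comparison lemma in \cref{sec:reform}, and deduce the theorem in \cref{sec:wellposed}. The example, which the proof does not use, is given in \cref{sec:sign}.

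\section{Recovery of the inflow rates from boundary data}

Fix $T>0$. The following conditions are those of \cite[section 3]{HJZ}.

\begin{assumption}\label{assm}
{\rm(i)} $w=\frac1L\mathbf 1_{[0,L]}$ for some $L>0$; {\rm(ii)} $V$ is nonnegative, bounded and Lipschitz on $[0,\infty)$; {\rm(iii)} $\bar k\in\mathbf C^2([0,\infty))$ is nonnegative and vanishes for $x\ge L$; and {\rm(iv)} $\phi\in\mathbf C^2([0,T]\times[0,\infty))$ is nonnegative and vanishes for $x\ge L$, with $\int_0^\infty\phi(t,x)\,\d x=1$ and $\phi(t,0)>0$ for every $t$.
\end{assumption}

We write
\[
g\doteq k(\cdot,0),\qquad p\doteq\phi(\cdot,0),\qquad \phi_{\min,0}\doteq\min_{[0,T]}p,\qquad \bar\delta\doteq\int_0^\infty\bar k(x)\,\d x.
\]
Arbitrary data $g$ can produce negative values of $\delta$, so we set $V(k)=V(0)$ for $k<0$. Any other nonnegative, bounded and Lipschitz extension would serve as well. The letter $C$ denotes constants that depend only on
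\begin{equation}\label{eq:list}
T,\quad L,\quad V,\quad \bar\delta,\quad \phi_{\min,0}^{-1},\quad \|g\|_{\Li},\quad \|\phi\|_{\Wi2},\quad \|\bar k\|_{\Wi1},
\end{equation}
and $C'$ denotes constants that may also depend on $\|\bar k\|_{\Wi2}$. When a second datum $\tilde g$ is present, neither depends on it.

\subsection{Reformulation using the cumulative inflow}\label{sec:reform}

For a solution of \eqref{eq:model}, let $\delta(t)=\int_0^\infty k(t,x)\,\d x$, and put
\begin{equation}\label{eq:v}
v(t)\doteq V(\delta(t)/L),\qquad \xi(t)\doteq\int_0^tv(\tau)\,\d\tau.
\end{equation}
Integrating \eqref{eq:model} in $x$ gives
\begin{equation}\label{eq:f}
f=\delta'+vg,
\end{equation}
and integrating it along characteristics gives
\begin{equation}\label{eq:char}
k(t,x)=\bar k(x+\xi(t))+\int_0^tf(\tau)\phi(\tau,x+\xi(t)-\xi(\tau))\,\d\tau.
\end{equation}
Setting $x=0$, inserting \eqref{eq:f} and integrating by parts, one finds the Volterra equation of \cite{HJZ}:
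\begin{equation}\label{eq:volterra}
\delta(t)=\frac1{p(t)}\Big(g(t)-\bar k(\xi(t))+\bar\delta\phi(0,\xi(t))+\int_0^t\big(\delta\,\partial_t\phi-v\delta\,\partial_x\phi-vg\phi\big)\,\d\tau\Big).
\end{equation}
In the integral, $\delta,v,g$ are evaluated at $\tau$, and $\phi$ and its derivatives at $(\tau,\xi(t)-\xi(\tau))$. The inverse problem is to solve \eqref{eq:volterra} for $\delta$, and then to obtain $f$ from \eqref{eq:f}.

We now put \eqref{eq:volterra} in a form that is easier to estimate. For $h\in\mathbf C^1([0,t])$ and continuous $F$, define the bilinear expression
\begin{equation}\label{eq:parts}
\int_{[0,t]}h\,\d F\doteq h(t)F(t)-\int_0^th'(\tau)F(\tau)\,\d\tau.
\end{equation}
If $F$ is Lipschitz, integration by parts gives
\begin{equation}\label{eq:direct}
\int_{[0,t]}h\,\d F=h(0)F(0)+\int_0^th(\tau)F'(\tau)\,\d\tau.
\end{equation}
To an arbitrary pair $(g,\delta)$ of continuous functions on $[0,T]$ we associate $v$ and $\xi$ by \eqref{eq:v}, the \emph{cumulative inflow}
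\[
F(t)\doteq\delta(t)-\bar\delta+\int_0^tv(\tau)g(\tau)\,\d\tau,
\]
and, for $j=0,1$ and $0\le\tau\le t\le T$,
\[
\Phi_j(t,\tau)\doteq\partial_x^j\phi(\tau,\xi(t)-\xi(\tau)),\qquad
K_j(t)\doteq\bar k^{(j)}(\xi(t))+\int_{[0,t]}\Phi_j(t,\cdot)\,\d F.
\]
For a solution of \eqref{eq:model}, $K_j$ is just $\partial_x^jk(\cdot,0)$. Note that
\begin{equation}\label{eq:kernel}
\partial_\tau\Phi_j(t,\tau)=\big(\partial_t\partial_x^j\phi-v(\tau)\partial_x^{j+1}\phi\big)(\tau,\xi(t)-\xi(\tau)),\qquad |\partial_\tau\Phi_j|\le C.
\end{equation}
Denote the right-hand side of \eqref{eq:volterra} by $\Gamma_g\delta$. In $K_0$, write $F=\delta+(F-\delta)$, and apply \eqref{eq:parts} to $\delta$ and \eqref{eq:direct} to $F-\delta$. This shows that
\begin{equation}\label{eq:Gamma}
\Gamma_g\delta=\delta+(g-K_0)/p.
\end{equation}
Hence \eqref{eq:volterra} says that $K_0=g$, and \eqref{eq:f} says that $f=F'$.

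The next lemma compares two pairs. Quantities associated with the second pair carry a tilde.

\begin{lemma}\label{lem:compare}
Under \cref{assm}, let $(g,\delta)$ and $(\tilde g,\tilde\delta)$ be pairs of continuous functions, and put $\varepsilon=\|g-\tilde g\|_{\Li}$ and $m(t)=\int_0^t|\delta-\tilde\delta|\,\d\tau$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:K0}
\big|\big(K_0-\tilde K_0-p(\delta-\tilde\delta)\big)(t)\big|\le C\varepsilon+C(1+\|\delta\|_{\Li})\,m(t).
\end{equation}
If $F$ is Lipschitz, then also
\begin{equation}\label{eq:K1}
\|K_1-\tilde K_1\|_{\Li}\le C'\big(1+|F(0)|+\|F'\|_{\Lo}\big)\big(\varepsilon+\|\delta-\tilde\delta\|_{\Li}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|v-\tilde v|\le C|\delta-\tilde\delta|$ and $vg-\tilde v\tilde g=(v-\tilde v)g+\tilde v(g-\tilde g)$. Therefore, for $0\le\tau\le t$,
\begin{align}
\big|(\xi(t)-\xi(\tau))-(\tilde\xi(t)-\tilde\xi(\tau))\big|&\le Cm(t),\label{eq:dxi}\\
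\big|(F-\tilde F)(t)-(\delta-\tilde\delta)(t)\big|&\le C(\varepsilon+m(t)).\label{eq:dF}
\end{align}
We split $K_j(t)-\tilde K_j(t)=\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j$, where
\begin{gather*}
\mathrm I_j=\bar k^{(j)}(\xi(t))-\bar k^{(j)}(\tilde\xi(t)),\\
\mathrm{II}_j=\int_{[0,t]}\tilde\Phi_j(t,\cdot)\,\d(F-\tilde F),\qquad
\mathrm{III}_j=\int_{[0,t]}(\Phi_j-\tilde\Phi_j)(t,\cdot)\,\d F.
\end{gather*}
By \eqref{eq:dxi}, $|\mathrm I_0|\le Cm(t)$ and $|\mathrm I_1|\le C'm(t)$. Since $m$ is nondecreasing, \eqref{eq:dF} gives $\int_0^t|F-\tilde F|\,\d\tau\le C(\varepsilon+m(t))$. So \eqref{eq:parts}, \eqref{eq:kernel} and \eqref{eq:dF} yield
\[
\big|\mathrm{II}_j-\partial_x^j\phi(t,0)\,(\delta-\tilde\delta)(t)\big|\le C(\varepsilon+m(t)),\qquad j=0,1.
\]
The two cases differ only in the last term. For $j=0$ we use \eqref{eq:parts}. The function $\Phi_0-\tilde\Phi_0$ vanishes at $\tau=t$, and by \eqref{eq:kernel} and \eqref{eq:dxi} its $\tau$-derivative is at most $C(m(t)+|\delta-\tilde\delta|(\tau))$ in modulus. Hence
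\[
|\mathrm{III}_0|\le C\|F\|_{\Li}\,m(t)\le C(1+\|\delta\|_{\Li})\,m(t).
\]
For $j=1$ we use \eqref{eq:direct}. Since $|\Phi_1-\tilde\Phi_1|\le Cm(t)$ by \eqref{eq:dxi},
\[
|\mathrm{III}_1|\le C\big(|F(0)|+\|F'\|_{\Lo}\big)\,m(t).
\]
Adding these bounds gives \eqref{eq:K0} and, since $m\le T\|\delta-\tilde\delta\|_{\Li}$, also \eqref{eq:K1}.
\end{proof}

\subsection{Well-posedness of the inverse problem}\label{sec:wellposed}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Under \cref{assm}, for every $g\in\Wi1([0,T])$ equation \eqref{eq:volterra} has exactly one solution $\delta\in\Wi1([0,T])$, and so \eqref{eq:f} determines a unique $f\in\Li([0,T])$. If $\tilde\delta$ and $\tilde f$ correspond to any other datum $\tilde g\in\Wi1([0,T])$, then
\begin{align}
\|\delta-\tilde\delta\|_{\Li}&\le C_\delta\|g-\tilde g\|_{\Li},\label{eq:stab-delta}\\
\|f-\tilde f\|_{\Li}&\le C_f\big(1+\|f^-\|_{\Lo}\big)\|g-\tilde g\|_{\Wi1}.\label{eq:stab-f}
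\end{align}
Here $C_\delta$ depends only on the quantities \eqref{eq:list}, and $C_f$ only on these and $\|\bar k\|_{\Wi2}$. In particular, if $f\ge0$, then $\|f-\tilde f\|_{\Li}\le C_f\|g-\tilde g\|_{\Wi1}$.
\end{theorem}

\begin{proof}
We treat $\delta$ first and then $f$, in the notation of \cref{lem:compare}.

\noindent\textbf{(Step 1)} The map $\Gamma_g$ sends $\mathbf C([0,T])$ into $\Wi1([0,T])$, because the integrand in \eqref{eq:volterra} is bounded and, uniformly in $\tau$, Lipschitz in $t$, and the remaining terms are Lipschitz. It therefore suffices to solve $\delta=\Gamma_g\delta$ in $\mathbf C([0,T])$. Clearly $\|\Gamma_g0\|_{\Li}\le C$. Together with \eqref{eq:Gamma} and \eqref{eq:K0}, this provides a constant $A>0$, depending only on \eqref{eq:list}, such that $\|\Gamma_g0\|_{\Li}\le A$ and
\begin{equation}\label{eq:key}
|\Gamma_g\delta-\Gamma_{\tilde g}\tilde\delta|(t)\le A\varepsilon+A(1+\|\delta\|_{\Li})\int_0^t|\delta-\tilde\delta|\,\d\tau
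\end{equation}
for all continuous $\delta,\tilde\delta,\tilde g$. The point is that the factor in front of the integral involves $\delta$ but not $\tilde\delta$. Thus the choice $\delta=0$, $\tilde g=g$ gives $|\Gamma_g\tilde\delta(t)|\le A+A\int_0^t|\tilde\delta|\,\d\tau$, and $\Gamma_g$ preserves the closed set
\[
\mathcal D\doteq\{u\in\mathbf C([0,T]):|u(t)|\le Ae^{At}\text{ on }[0,T]\}.
\]
Let $\lambda=2A(1+Ae^{AT})$ and $\|u\|_\lambda=\max_te^{-\lambda t}|u(t)|$, so that $\int_0^t|u|\,\d\tau\le\lambda^{-1}e^{\lambda t}\|u\|_\lambda$. For $\delta\in\mathcal D$ and any continuous $\tilde\delta$, \eqref{eq:key} implies
\[
\|\Gamma_g\delta-\Gamma_{\tilde g}\tilde\delta\|_\lambda\le A\varepsilon+\tfrac12\|\delta-\tilde\delta\|_\lambda.
\]
Hence $\Gamma_g$ is a contraction on $\mathcal D$ and has a fixed point $\delta\in\mathcal D$. If $\tilde\delta$ is any continuous solution for the datum $\tilde g$, the same inequality gives $\|\delta-\tilde\delta\|_\lambda\le2A\varepsilon$. This is \eqref{eq:stab-delta} with $C_\delta=2Ae^{\lambda T}$, and for $\tilde g=g$ it is uniqueness.

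\noindent\textbf{(Step 2)} Now $F$ is Lipschitz, so $f=F'\in\Li([0,T])$. Since $\delta\in\mathcal D$, we have $\|F\|_{\Li}\le C$, and then $\|K_1\|_{\Li}\le C$ by \eqref{eq:parts} and \eqref{eq:kernel}. Write $K_0$ and $K_1$ in the form \eqref{eq:direct} and differentiate the identity $g=K_0$. Since $\Phi_0(t,t)=p(t)$ and $\partial_t\Phi_0=v(t)\Phi_1$, we obtain
\begin{equation}\label{eq:boundary}
g'=pf+vK_1\quad\text{a.e. on }[0,T],
\end{equation}
which is the transport equation at $x=0$. Subtracting the same identity for $\tilde g$ gives
\[
p(f-\tilde f)=(g'-\tilde g')-(v-\tilde v)K_1-\tilde v(K_1-\tilde K_1).
\]
By \eqref{eq:stab-delta} and \eqref{eq:K1}, it follows that
\[
\|f-\tilde f\|_{\Li}\le\phi_{\min,0}^{-1}\|g'-\tilde g'\|_{\Li}+C'(1+\|f\|_{\Lo})\,\varepsilon.
\]
Finally, $\|f\|_{\Lo}=F(T)-F(0)+2\|f^-\|_{\Lo}\le C+2\|f^-\|_{\Lo}$, which proves \eqref{eq:stab-f}.
\end{proof}

\begin{remark}
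Suppose that $g$ is the trace of a solution of \eqref{eq:model} with nonnegative inflow rates, which is the standing assumption on the exact rates in \cite[section 3]{HJZ}. By uniqueness, these rates are the recovered $f$. So $f^-=0$, and both estimates hold exactly as stated in \cite{HJZ}, for every $\tilde g$. For general $g$, \eqref{eq:boundary} gives $\|f^-\|_{\Lo}\le\phi_{\min,0}^{-1}\|g'\|_{\Lo}+C$, so the constant in \eqref{eq:stab-f} is still controlled by the data.
\end{remark}

\begin{remark}
The theorem does not require the compatibility condition $g(0)=\bar k(0)$. A mismatch is absorbed by the term $F(0)=(g(0)-\bar k(0))/p(0)$ in \eqref{eq:direct}. When the condition holds, the recovered $f$ reproduces the data. Indeed, the function \eqref{eq:char} solves $\partial_tk-v\partial_xk=f\phi$ and has the trace $K_0=g$. Its mass has derivative $f-vg=\delta'$ and initial value $\bar\delta=\delta(0)$. So the mass equals $\delta$, and $k$ solves \eqref{eq:model}.
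\end{remark}

\subsection{Discussions on sign-changing inflow rates}\label{sec:sign}

The factor $1+\|f^-\|_{\Lo}$ comes from the term $\mathrm{III}_1$ alone. If $\phi\in\mathbf C^3$, this term can be estimated like $\mathrm{III}_0$, and the factor disappears at the price of a dependence on $\|\phi\|_{\Wi3}$. With only $\|\phi\|_{\Wi2}$ at our disposal, the factor cannot be dropped, and its linear growth cannot be improved.

\begin{proposition}\label{prop:sharp}
There exist $T,L,V,\bar k$ and $c>0$ with the following property. For every large $N$, there are a distribution $\phi$ satisfying \cref{assm} with $p\equiv1$, and positive data $g,\tilde g\in\Wi1([0,T])$ with $g(0)=\tilde g(0)=\bar k(0)$, such that $\delta,\tilde\delta>0$ and
\begin{gather*}
\|\phi\|_{\Wi2}+\|g\|_{\Li}+\|\tilde g\|_{\Li}=O(1),\qquad \|f\|_{\Lo}=O(N),\\
\|g-\tilde g\|_{\Wi1}=O(N^{-1}),\qquad \|f-\tilde f\|_{\Li}\ge c.
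\end{gather*}
\end{proposition}

\begin{proof}
The idea is to place a small ripple in $\phi$ that resonates with the inflow. It reaches $x=0$ just before time $T$ for one solution, but not for a slightly slower one.

\noindent\textbf{(Step 1)} Take $T=\frac12$, $L=1$ and $V(k)=\min\{1,\max\{2-k,0\}\}$. Choose an admissible $\bar k$ with $\bar\delta=1$ and $\bar k=1$ on $[0,\frac34]$. Fix smooth functions $\chi,b,\beta$ with compact supports in $(0,\frac14)$, $(\frac14,\frac12)$ and $(-1,1)$, respectively, such that
\begin{gather*}
0\le\chi\le\tfrac12,\quad\chi\not\equiv0;\qquad b\ge0,\quad\int b=1;\\
\beta\ge0\text{ on }[-1,0],\quad\beta(0)=1,\quad\int\beta=0.
\end{gather*}
Define
\[
\rho(t)=1-\chi(t)\sin^2(Nt),\qquad \phi(t,x)=\bar k(x)+N^{-3}\rho'(t)\,\beta\big(N(x+t-T)\big).
\]
Since $\rho^{(i)}=O(N^i)$, the second term of $\phi$ is $O(N^{-2})$ and is bounded in $\Wi2$. For large $N$ it is supported in $0<x<\frac34$, and its integral in $x$ vanishes. So $\phi$ satisfies \cref{assm} with $p\equiv1$.

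Consider any pair with $F$ Lipschitz, $F(0)=0$, and $\xi(t)=t$ on $[0,\frac14]$. We have $\xi(t)\le t\le\frac12$, and $\rho'$ is supported in $(0,\frac14)$. Hence \eqref{eq:direct} gives, for $N>4$,
\begin{equation}\label{eq:exK}
K_0(t)=1+F(t)+N^{-3}\beta\big(N(\xi(t)-T)\big)\int_0^{1/4}F'\rho'\,\d\tau,
\end{equation}
where we used that the factor $\beta$ vanishes for $t\le\frac14$.

\noindent\textbf{(Step 2)} Let $g$ and $\tilde g$ solve the linear equations
\[
g(t)=\rho(t)+\int_0^tg\,\d\tau,\qquad \tilde g(t)=\rho(t)+\frac{b(t)}N+\int_0^t\Big(1-\frac bN\Big)\tilde g\,\d\tau.
\]
For large $N$ they are positive and uniformly bounded, and $g(0)=\tilde g(0)=1$. Subtracting the equations shows that $\|g-\tilde g\|_{\Wi1}=O(N^{-1})$.

First put $\tilde\delta=\rho+b/N$. Since $\rho\le1$, with equality on the support of $b$, we have $\tilde v=1-b/N$. Thus $\tilde\xi\le T-1/N$ and $\tilde F=\tilde g-1$, and \eqref{eq:exK} gives $\tilde K_0=\tilde g$. So $\tilde\delta$ is the solution for $\tilde g$, and $\tilde f=\tilde g'$.

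Next put
\[
a=N^{-3}\int_0^{1/4}g'\rho'\,\d\tau,\qquad \omega(t)=a\,\beta(N(t-T)),\qquad \delta=\rho-\omega.
\]
Both $g'$ and $\rho'$ equal $-N\chi(t)\sin(2Nt)+O(1)$, so $Na\to\frac12\int\chi^2>0$. For large $N$, it follows that $0\le\omega=O(N^{-1})$ on $[0,T]$ and $0<\delta\le1$. Thus $v=1$ and $F=g-1-\omega$. As $F'=g'$ on $[0,\frac14]$, \eqref{eq:exK} gives $K_0=1+F+\omega=g$. So $\delta$ is the solution for $g$, and $f=g'-\omega'=O(N)$. Finally, $\omega$ rises from $0$ to $a$ on $[T-1/N,T]$, and therefore
\[
\|f-\tilde f\|_{\Li}\ge\|\omega'\|_{\Li}-\|g'-\tilde g'\|_{\Li}\ge Na-O(N^{-1}).
\]
The assertion follows with $c=\frac14\int\chi^2$.
\end{proof}

\section{Concluding remarks}
We have given a short proof of the theorem of Huang, Jin and Zhou on the recovery of inflow rates in the generalized bathtub model. Once the boundary trace is written as an integral against the cumulative inflow, existence, uniqueness and both stability estimates follow from one comparison lemma. The argument also shows the role of the sign condition: nonnegative rates are bounded in $\Lo$ by the cumulative inflow, and hence by the quantities \eqref{eq:list}. We have not addressed discontinuous inflow distributions, for which the stability of the recovered rates was left open in \cite{HJZ}. It would be interesting to see whether the same splitting is useful in that case.

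\end{document}
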